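\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Spec}{\mathrm{Spec}}
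\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\sm}{\mathrm{Small}}
\newcommand{\du}{\mathrm{Dual}}
\newcommand{\JI}{J^{\mathrm{I}}_{\mathrm{Big}}}
\newcommand{\JII}{J^{\mathrm{II}}_{\mathrm{Big}}}
\newcommand{\hp}{\widehat{+}}
\newcommand{\hmi}{\widehat{-}}
\newcommand{\hpm}{\widehat{\pm}}

\begin{document}

\title[The relative trace formula for $\GL(n+1)\times\GL(n)$]{A Short Proof of the Relative Trace Formula for $\GL(n+1)\times\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yang's relative trace formula for the Rankin--Selberg $L$-functions of $\GL(n+1)\times\GL(n)$. Every term is written as a double Mellin transform. The poles come from four homogeneous functions, and one difference operator removes them. The proof needs no local orbital integrals and no contour shifts. It also enlarges the region of continuation from $\Re s_j>-1/(n+1)$ to $\Re s_j>-1/2$.
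\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $F$, and write $\A$ for its adeles. Jacquet \cite{Jac86} studied central $L$-values on $\GL(2)$ by integrating an automorphic kernel over two copies of the diagonal torus. Ramakrishnan and Rogawski \cite{RR05} computed the geometric side of this integral and obtained averages of such values. These averages are \emph{stable} at large level, meaning that the regular orbits stop contributing (cf.\ \cite{FW09}, \cite{MR12}).

Yang \cite{Yan23a} carried this over to higher rank. Let $n\geq2$, $G=\GL(n+1)$, $G'=\GL(n)$ and $\iota(x)=\diag(x,1)$. Given a kernel $\K^f$ on $G$ and cusp forms $\phi_1',\phi_2'$ on $G'$, he regularizes
\[
\int_{[G']}\int_{[G']}\K^f(\iota(x),\iota(y))\,\phi_1'(x)\overline{\phi_2'(y)}\,|\det x|^{s_1}|\det y|^{s_2}\,dx\,dy .
\]
The resulting formula has applications to moments, nonvanishing and subconvexity (cf.\ \cite{Yan23a}, \cite{Yan23b}).

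His proof continues the two sides separately. On the geometric side it classifies double cosets and analyses the orbital integrals place by place \cite[\S\S4--5]{Yan23a}. On the spectral side it bounds a Kuznetsov kernel, shifts contours inside zero-free regions, and evaluates the residues with Godement sections \cite[\S\S6--7]{Yan23a}. We replace these steps by three observations.
\begin{itemize}
\item Fix $|\det x|=t_1$ and $|\det y|=t_2$. Only the constant terms along two opposite maximal parabolic subgroups obstruct convergence. Taking one of them in \emph{each} variable gives a \emph{homogeneous} function of $(t_1,t_2)$.
\item When $t_1=t_2=t$ and the data are of positive type, two of these functions are squared norms. Homogeneity therefore bounds the constant terms by $t^{\pm1/2}$, in mean square over the whole spectrum.
\item A difference operator annihilates the homogeneous functions. After it is applied, the integrals converge throughout the region of continuation.
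\end{itemize}

\subsection{The Relative Trace Formula}
Let $\omega$ be a unitary idele class character. Let $f$ be a smooth function on $G(\A)$ that transforms by $\omega^{-1}$ under the center $Z$ and has compact support in $\overline G(\A)$, where $\overline G=Z\backslash G$. Let $\phi_j'$ be a cusp form in a unitary cuspidal representation $\pi_j'$ of $G'(\A)$. As in \cite{Yan23a}, the central character of $\pi_j'$ is taken to be trivial on $\mathbb{R}_+^\times$; this only translates $s_j$ by an imaginary constant. Put $\bs=(s_1,s_2)$ and $\sigma=s_1+s_2$.

The spectral side is
\begin{equation}\label{spec}
J_{\Spec}(\bs)=\int_{\widehat{G(\A)}_{\mathrm{gen}}}\sum_{\phi\in\mathfrak{B}_\pi}\Psi(s_1,R(f)\phi,\phi_1')\,\overline{\Psi(\overline{s_2},\phi,\phi_2')}\,d\mu_\pi ,
\end{equation}
where $\Psi$ is the Rankin--Selberg integral \eqref{psi}. For the geometric side, let $\eta=(0,\dots,0,1)\in F^n$, let $P_0'\subset G'$ be its stabilizer, and let $\psi$ be a nontrivial character of $F\backslash\A$. The matrices
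\[
u_+(b)=\begin{pmatrix}I_n&b\\&1\end{pmatrix},\qquad u_-(c)=\begin{pmatrix}I_n&\\c&1\end{pmatrix}
\]
form the unipotent radicals $U_\pm$ of the parabolic subgroups $P_\pm=Z\iota(G')U_\pm$. Write
\[
\CI_e[H]=\int_{P_0'(F)\backslash G'(\A)}\int_{G'(\A)}H(x,y)\,\phi_1'(x)\overline{\phi_2'(xy)}\,|\det x|^{\sigma+e}|\det y|^{s_2}\,dy\,dx,
\]
and define
\begin{align*}
J_{\sm}&=\CI_1\Big[\int_{\A^n}f(u_+(b)\iota(y))\psi(\eta xb)\,db\Big],\qquad
J_{\du}=\CI_0\big[f(u_-(\eta x)\iota(y))\big],\\
\JI&=\CI_1\Big[\int_{\A^n}\big(f(u_+(b)u_-(\eta x)\iota(y))+f(u_-(\eta x)u_+(b)\iota(y))\big)\,db\Big],\\
\JII&=\int_{[G']}\int_{[G']}\sum_{\substack{\gamma\in\overline G(F)\\ \gamma\notin P_+\cup P_-}}f(\iota(x)^{-1}\gamma\iota(y))\,\phi_1'(x)\overline{\phi_2'(y)}\,|\det x|^{s_1}|\det y|^{s_2}\,dx\,dy .
\end{align*}

We say that such an integral \emph{converges by slices} if it converges absolutely when $|\det x|$ and $|\det y|$ are held fixed, and the remaining integral over these two numbers also converges absolutely. We say that $f$ has \emph{level} $\fN$, an integral ideal, if every $g$ in its support satisfies $g_v\in Z(F_v)K_0(\fN)_v$ for all $v\mid\fN$. Put
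\[
\CR=\{\bs:\ \Re s_1,\Re s_2>-1/2\},\qquad \CR^*=\{\bs:\ |\Re s_1|,|\Re s_2|<1/2\}.
\]

\begin{thmx}\label{A}
The spectral side \eqref{spec} converges absolutely for $\Re s_1,\Re s_2>1/2$, and in that region
\begin{equation}\label{rtf}
J_{\Spec}=J_{\Geo}:=J_{\sm}+J_{\du}-\JI+\JII .
\end{equation}
The terms have the following properties.
\begin{enumerate}
\item $J_{\sm}$ converges absolutely for $\Re\sigma>0$ and is an entire multiple of $\Lambda(1+\sigma,\pi_1'\times\widetilde\pi_2')$. Likewise $J_{\du}$ converges absolutely for $\Re\sigma>1$ and is an entire multiple of $\Lambda(\sigma,\pi_1'\times\widetilde\pi_2')$.
\item $\JI$ converges by slices for $\bs\in\CR$ with $\Re\sigma>0$, and continues meromorphically to $\CR$. As a triple integral in $x,y,b$, it converges absolutely when $\Re(ns_1-s_2)$ and $\Re(ns_2-s_1)$ are large.
\item $\JII$ converges absolutely on $\mathbb{C}^2$. If $f$ has level $\fN\neq(1)$, then
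\begin{equation}\label{II}
\JII=\CI_0\Bigg[\sum_{\substack{(\boldsymbol\xi,\tau)\in F^n-\{0\}\\ \tau\neq1}}f\Bigg(\iota(x)^{-1}\begin{pmatrix}I_{n-1}&&\boldsymbol\xi\\&1&\tau\\&1&1\end{pmatrix}\iota(xy)\Bigg)\Bigg].
\end{equation}
\item Both sides of \eqref{rtf} continue meromorphically to $\CR$. They are holomorphic apart from at most simple poles along $\sigma=0$ and $\sigma=1$, where their residues agree.
\item (Stability.) Suppose that $f$ has level $\fN$ and is supported in a fixed compact set $\Omega\subset\overline G(\A)$. If the norm $|\fN|$ is large in terms of $\Omega$, then the regular terms of \eqref{II}, namely those with $\tau\neq0$, vanish. Moreover, for every $A>0$,
\[
\JII\ll_{A,\Omega,\bs,\phi_1',\phi_2'}\|f\|_\infty|\fN|^{-A}.
\]
\end{enumerate}
\end{thmx}

\begin{remark}
This is Theorem A of \cite{Yan23a}, whose precise form is Theorem D there, with $-1/2$ in place of $-1/(n+1)$. The hyperplane $\sigma=-1$ listed there does not meet $\CR$. Three points of comparison should be recorded.
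\begin{enumerate}
\item[(i).] Yang's test functions are smooth by the standing convention of \cite[\S2.1]{Yan23a}, although the introduction there calls them continuous. Smoothness is used already for $J_{\sm}$, since the Fourier transform of a continuous function need not be integrable.
\item[(ii).] Yang's precise statement assumes a level $\fN\neq(1)$ and takes \eqref{II} as the definition of $\JII$. With the definition above, \eqref{rtf} needs no level.
\item[(iii).] In \cite{Yan23a} the term $\JI$ is said to converge absolutely for $\Re s_1,\Re s_2\gg1$. By part (2) this is true by slices, and true for the triple integral in a cone around the diagonal. For the triple integral in a full quadrant it is false; see Remark \ref{counter}.
\end{enumerate}
\end{remark}

\subsection{The Formula near the Central Point}
Near $\bs=(0,0)$, the continuation of $J_{\Spec}$ is no longer given by the integral \eqref{spec}. The difference consists of the two terms
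\begin{align*}
\CG_1&=\CI_0\Big[\int_{\A^n}\int_{\A^n}f(u_-(c)u_+(b)\iota(y))\psi(\eta xb)\,db\,dc\Big],\\
\CG_2&=\CI_0\Big[\int_{\A^n}\int_{\A^n}f(u_+(b)u_-(c)\iota(y))\psi(\eta xb)\,db\,dc\Big].
\end{align*}

\begin{thmx}\label{B}
The integral $\CG_j$ converges by slices for $\Re s_j<1/2$, $\Re\sigma>1$, and continues meromorphically to $\Re s_j<1/2$. For $\bs\in\CR^*$, the integral \eqref{spec}, with $\Psi$ replaced by its continuation, converges absolutely. It defines a holomorphic function $J^\heartsuit_{\Spec}$ on $\CR^*$, and
\[
J^\heartsuit_{\Spec}=J_{\Geo}-\CG_1-\CG_2 .
\]
In particular, the poles on the right cancel.
\end{thmx}

This is the geometric form of \cite[Theorem E]{Yan23a}. There $-\CG_1$ and $\CG_2$ arise as residues in the continuous spectrum, and are converted into the integrals above in \cite[Theorem 7.1]{Yan23a}. We obtain the integrals directly and do not discuss the residues.

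\subsection{Relation to Earlier Work}
The formula is Yang's, as are the ideas of subtracting a constant term in each variable and of discarding orbits by cuspidality. The use of two opposite parabolic subgroups goes back to Hecke's treatment of the Mellin transform of a modular form. For the present pair of groups it is part of the truncation of Ichino and Yamana \cite{IY15}. Regularizing by an operator that kills the divergent exponents is also a known device (cf.\ \cite{KR94}, \cite[\S4.3]{MV10}). The reduction to kernels of positive type follows \cite{DL71} and \cite[\S4]{Art78}, and Yang uses positivity too. The vanishing of the regular terms follows the principle of \cite{FW09} and \cite[Theorem 5.6]{Yan23a}.

Jana and Nunes \cite{JN23} study closely related moments by a relative trace formula. Boisseau \cite{Boi26} expands the Rankin--Selberg period spectrally with no cuspidality assumption. Both works proceed by shifting contours. What we add is that homogeneity and positivity alone give the convergence and continuation, and that the product formula can replace the local analysis of the big cell.

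\subsection{Structure of This Paper}
In \S\ref{sec2} we reduce \eqref{rtf} to an identity between functions of $(t_1,t_2)$. The Mellin transforms of the geometric terms are identified in \S\ref{sec3} and \S\ref{sec4}. The main estimate is proved in \S\ref{sec5}. In \S\ref{sec6} we continue all the terms at once and deduce both theorems.

\subsection{Notation}
For an algebraic group $H$ over $F$ put $[H]=H(F)\backslash H(\A)$. This quotient has volume $1$ when $H$ is unipotent. Let $\mathbf{K}$ be the standard maximal compact subgroup of $G(\A)$. Let $K_0(\fN)_v\subset\mathbf{K}_v$ be the subgroup of matrices with last row $\equiv(0,\dots,0,*)$ modulo $\fN$. The signs $\pm$ are identified with $\pm1$, and $U_0=\{1\}$.

For $t>0$ put $\langle t\rangle=\max(t,t^{-1})$. Let $z_t$ be the idele with component $t^{1/(n[F:\mathbb{Q}])}$ at the infinite places and $1$ elsewhere. Ideles are viewed as scalar matrices in $G'$, so that $|\det z_t|=t$. Put $G'_t=\{x\in G'(\A):|\det x|=t\}$ and $[G']_t=G'(F)\backslash G'_t$. These slices carry the quotient of Haar measure by $d^\times t=dt/t$.

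Let $\CH^m$ be the space of functions on $G(\A)$ that transform by $\omega^{-1}$, are compactly supported modulo $Z(\A)$, are bi-invariant under an open compact subgroup of $G(\A_{\fin})$, and are $C^m$ at infinity. Thus $f\in\CH^\infty$. We write $R$ for right translation, $h^*(g)=\overline{h(g^{-1})}$, and $\K^h(g_1,g_2)=\sum_{\gamma\in\overline G(F)}h(g_1^{-1}\gamma g_2)$.

Let $N\subset G$ and $N'\subset G'$ be the upper unitriangular subgroups, and let $\theta(u)=\psi(\sum_iu_{i,i+1})$ on either of them. For $\Phi$ on $[G]$ and a cusp form $\phi'$ on $[G']$, put $W_\Phi(g)=\int_{[N]}\Phi(ug)\overline{\theta(u)}\,du$, $W'(x)=\int_{[N']}\phi'(ux)\theta(u)\,du$, and
\begin{equation}\label{psi}
\Psi(s,\Phi,\phi')=\int_{N'(\A)\backslash G'(\A)}W_\Phi(\iota(x))W'(x)|\det x|^s\,dx .
\end{equation}

We abbreviate Langlands' spectral decomposition $\int d\mu_\pi\sum_{\phi\in\mathfrak{B}_\pi}$ of $L^2([G],\omega)$ to $\int d\phi$. Here $\pi$ is unitarily induced from a discrete representation of a Levi subgroup, $\mathfrak{B}_\pi$ is an orthonormal basis of $\mathbf{K}$-isotypic vectors, and each vector is identified with its Eisenstein series. For nongeneric $\pi$ we have $W_\phi=0$, so \eqref{spec} may be taken over the whole spectrum.

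The letter $A$ denotes an arbitrarily large number, on which implied constants may depend.

\section{The Kernel and Its Regularization}\label{sec2}

\subsection{Heights}
For $g\in G(\A)$ put
\[
\|g\|=|\det g|^{-1}\prod_v\max_{i,j}|g_{ij}|_v^{\,n+1}.
\]
This is a continuous function on $\overline G(\A)$. It satisfies $\|g\|\gg1$, $\|gh\|\ll\|g\|\|h\|$, $\|g^{-1}\|\ll\|g\|^n$ and $\|\iota(z_t)\|\leq\langle t\rangle$. By the product formula, for an idele $z$,
\begin{equation}\label{prod}
\|g\|\geq|z|^{n+1}|\det g|^{-1}\quad\text{if some entry of $g$ lies in $zF^\times$.}
\end{equation}
On $\overline G(F)$ it is a power of the projective height, so the number of $\gamma$ with $\|\gamma\|\leq T$ grows polynomially in $T$. Hence there is $B_0=B_0(n,F)$ such that, for every compact $\Omega\subset\overline G(\A)$,
\begin{equation}\label{count}
\#\{\gamma\in\overline G(F):\ g_1^{-1}\gamma g_2\in\Omega\}\ll_\Omega\|g_1\|^{B_0}\quad\text{uniformly in $g_2$.}
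\end{equation}
Indeed, the quotient of two such elements lies in $g_1\Omega\Omega^{-1}g_1^{-1}$.

Let $\fS\subset G'_1$ be a Siegel set, and write $\|x\|=\|\iota(x)\|$ for $x\in\fS$. We use the following facts from \cite[\S I.2]{MW95}. The set $\fS$ covers $[G']_1$, has finite volume, and has relatively compact finite part. On $\fS$ the entries of $x_\infty^{\pm1}$ are $\ll\|x\|^{O(1)}$, while a cusp form and its derivatives are $\ll\|x\|^{-A}$. Thus any power of $\|x\|$ can be absorbed in an integral against a cusp form.

\subsection{Periods along Slices}
Let $\Phi$ be a continuous function on $[G]$ bounded by a power of $\|g\|$, and let $\phi'$ be $\phi_1'$ or $\phi_2'$. For $\epsilon\in\{0,+,-\}$ define
\[
p_\epsilon(t)=p_\epsilon(t;\Phi,\phi')=\int_{[G']_t}\int_{[U_\epsilon]}\Phi(u\iota(x))\phi'(x)\,du\,dx .
\]
We also need the combinations
\[
p_{\hp}=p_0-p_+,\qquad p_{\hmi}=p_0-p_-,\qquad p_\heartsuit=p_0-p_+-p_- .
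\]

\begin{lemma}\label{decay}
Given $A\geq B\geq0$, there is an integer $m$ with the following property. Suppose that $\Phi$ is right invariant under a fixed open compact subgroup of $G(\A_{\fin})$. Suppose also that $|D\Phi(g)|\leq\|g\|^B$ for all monomials $D$ of degree at most $m$ in a fixed basis of $\operatorname{Lie}G(F_\infty)$. Then $p_{\hpm}(t)\ll t^{\mp A}$ for all $t>0$, uniformly in $\Phi$.
\end{lemma}

\begin{proof}
The trivial bound $\langle t\rangle^B$ suffices when $t^{\pm1}\leq1$. Take the upper sign and $t\geq1$. For a row vector $\xi\in F^n$ put
\[
\Phi^\xi(g)=\int_{F^n\backslash\A^n}\Phi(u_+(b)g)\overline{\psi(\xi b)}\,db .
\]
Then $\Phi^\xi(\iota(x)u_+(b))=\psi(\xi xb)\Phi^\xi(\iota(x))$. Use invariance in $b_{\fin}$ and differentiate in $b_\infty$. This gives
\begin{equation}\label{four}
\Phi^\xi(\iota(x))\ll\|\iota(x)\|^B\,\Xi_m(\xi x),\qquad \Xi_m(\mathbf{v}):=\mathbf{1}_C(\mathbf{v}_{\fin})(1+|\mathbf{v}_\infty|)^{-m},
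\end{equation}
where $C$ is a large fixed compact set and $|\mathbf{v}_\infty|$ is a Euclidean norm.

For $x=z_tx_0$ with $x_0\in\fS$, only the $\xi$ in a fixed lattice contribute. So for $m>n[F:\mathbb{Q}]$,
\[
\sum_{\xi\neq0}|\Phi^\xi(\iota(x))|\ll t^{B-m/(n[F:\mathbb{Q}])}\|x_0\|^{O_m(1)} .
\]
Since $p_{\hp}(t)$ is the integral of $\sum_{\xi\neq0}\Phi^\xi(\iota(x))$ against $\phi'$, it remains to take $m$ large. For the lower sign, $\xi$ is a column vector and $x^{-1}\xi$ replaces $\xi x$.
\end{proof}

\begin{lemma}\label{unfold}
Let $\Phi$ be an automorphic form in the spectral decomposition, or its image under $R(f)$. Then \eqref{psi} converges for $\Re s\gg1$ and continues meromorphically to $\mathbb{C}$. For $i\in\{\hp,\heartsuit\}$ we have
\[
\int_0^\infty p_i(t)t^s\,d^\times t=\Psi(s,\Phi,\phi')
\]
on every open strip where the left side converges absolutely.
\end{lemma}

\begin{proof}
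All derivatives of $\Phi$ are $\ll\|g\|^B$ with a common $B$. Also, the functions $p_\pm(t)$ are finite linear combinations of functions $t^\mu(\log t)^l$, because $\iota(z_t)$ is central in the Levi subgroup of $P_\pm$. See \cite[I.2.17, I.3.2]{MW95} for these two facts. Consider
\begin{equation}\label{mid}
\int_{N'(F)\backslash G'(\A)}\Phi^\eta(\iota(x))W'(x)|\det x|^s\,dx .
\end{equation}

We check convergence by the usual gauge estimate. In Iwasawa coordinates write $x=uak$ with $a=\prod_{l=1}^n\diag(\alpha_lI_l,I_{n-l})$. By \eqref{four}, $\Phi^\eta(\iota(x))\ll\|\iota(a)\|^B\,\Xi_m(\alpha_n)$ for every $m$. The same argument, applied to $\phi'$ and the simple root subgroups, gives $W'(x)\ll\prod_{l<n}\Xi_m(\alpha_l)$ for every $m$. Finally,
\[
\|\iota(a)\|\ll\prod_l\Big(|\alpha_l|^{-l}\prod_v\max(1,|\alpha_l|_v)^{n+1}\Big).
\]
So \eqref{mid} is majorized by a product of Tate integrals $\int\Xi_m(\alpha)|\alpha|^{l\Re s-C_l}d^\times\alpha$, with $m$ arbitrary and $C_l$ independent of $m$. These converge for $\Re s\gg1$.

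Integration over $[N']$ turns \eqref{mid} into $\Psi(s,\Phi,\phi')$. Alternatively, use the Fourier expansion $\phi'(x)=\sum_{N'(F)\backslash P_0'(F)}W'(\delta x)$ of \cite{Sha74}, and the identity $\Phi^\eta(\iota(\delta)g)=\Phi^{\eta\delta}(g)$ for $\delta\in G'(F)$. They fold \eqref{mid} into $\int p_{\hp}(t)t^s\,d^\times t$.

Now let $(Tp)(t)=p(2t)$, and choose a polynomial $Q\neq0$ with $Q(T)p_\pm=0$. By Lemma \ref{decay}, the function $Q(T)p_i=Q(T)p_{\hp}=Q(T)p_{\hmi}$ is $\ll\langle t\rangle^{-A}$, so its Mellin transform is entire. This transform equals $Q(2^{-s})\Psi(s,\Phi,\phi')$ for $\Re s\gg1$. On the given strip it equals $Q(2^{-s})\int p_i(t)t^s\,d^\times t$.
\end{proof}

\subsection{Constant Terms of the Kernel}
In this subsection $f$ may be any element of $\CH^0$. For $\epsilon,\epsilon'\in\{0,+,-\}$ define $k_{\epsilon\epsilon'}(t_1,t_2)$ to be
\[
\int_{[G']_{t_1}}\int_{[G']_{t_2}}\int_{[U_\epsilon]}\int_{[U_{\epsilon'}]}\K^f(u_1\iota(x),u_2\iota(y))\,\phi_1'(x)\overline{\phi_2'(y)}\,du_2\,du_1\,dy\,dx .
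\]
Extend this bilinearly to the indices $\hp,\hmi,\heartsuit$. For instance, $k_{\hp+}=k_{0+}-k_{++}$. By \eqref{count} these integrals still converge when $f,\phi_1',\phi_2'$ are replaced by their absolute values. This justifies the rearrangements below.

Let $X\subset G(\A)$ be a measured set invariant under conjugation by $\iota(G'(F))$. Put
\[
\CO[X](t_1,t_2)=\int_{G'(F)\backslash(G'_{t_1}\times G'_{t_2})}\int_Xf(\iota(x)^{-1}g\iota(y))\,dg\ \phi_1'(x)\overline{\phi_2'(y)}\,dx\,dy,
\]
where $G'(F)$ acts diagonally. Sets of rational points carry the counting measure.

\begin{prop}\label{const}
We have
\begin{align*}
k_{0\pm}&=\CO[U_\mp(F)U_\pm(\A)],& k_{\pm0}&=\CO[U_\pm(\A)U_\mp(F)],\\
k_{\pm\pm}&=\CO[U_\pm(\A)],& k_{\mp\pm}&=\CO[U_\mp(\A)U_\pm(\A)].
\end{align*}
Consequently, for $\epsilon,\epsilon'\in\{+,-\}$ and $q>0$,
\begin{equation}\label{homog}
k_{\epsilon\epsilon'}(qt_1,qt_2)=q^{(\epsilon+\epsilon')/2}k_{\epsilon\epsilon'}(t_1,t_2).
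\end{equation}
\end{prop}

\begin{proof}
Transpose inverse exchanges the two signs, and $f\mapsto f^*$ exchanges the two variables. So it suffices to compute $k_{\epsilon+}$. Unfolding in the second variable gives $k_{\epsilon+}=p_\epsilon(t_1;E,\phi_1')$, where
\[
E(g)=\sum_{P_+(F)\backslash G(F)}\varphi(\gamma g),\qquad
\varphi(g)=\int_{G'_{t_2}}\int_{U_+(\A)}f(g^{-1}u\iota(y))\overline{\phi_2'(y)}\,du\,dy .
\]
The function $\varphi$ is left invariant under $P_+(F)U_+(\A)$. Let $P'\subset G'$ be the standard parabolic subgroup of type $(n-1,1)$, and let $V$ be its unipotent radical. Since $n\geq2$ and $\phi_2'$ is cuspidal,
\begin{equation}\label{cusp}
\int_{[V]}\varphi(\iota(v)g)\,dv=\int_{[{}^tV]}\varphi(\iota(v)g)\,dv=0 .
\end{equation}

The cosets in $P_+(F)\backslash G(F)$ are classified by their last rows $[c:d]\in\mathbb{P}^n(F)$. Those with $d\neq0$ are represented by $U_-(F)$. Those with $d=0$ are represented by $w\iota(\delta)$, where $\delta\in P'(F)\backslash G'(F)$ and $w$ is the transposition $(n,n+1)$.

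The cosets with $d=0$ contribute $\int_{P'(F)\backslash G'_{t_1}}\varphi(w\iota(x))\phi_1'(x)\,dx$ to $k_{0+}$. This vanishes, because $w\iota(V)w\subset U_+$ and $\phi_1'$ is cuspidal. The other cosets give the formula for $k_{0+}$.

Next consider the constant term of $E$ along $U_\pm$. The $U_\pm(F)$-orbit of a coset with $d=0$ contributes an integral whose innermost part is $\int_{[S_\pm]}\varphi(u\,\cdot)\,du$, where $S_\pm=wU_\pm w\cap P_+$. Now $S_+=\iota(V)$, and $S_-$ is the product of $\iota({}^tV)$ and a subgroup of $U_+$. So these orbits contribute zero by \eqref{cusp}. For $U_+$ only the coset $[0:1]$ remains, and the constant term is $\varphi(g)$. For $U_-$ only the free orbit $d\neq0$ remains, and the constant term is $\int_{U_-(\A)}\varphi(ug)\,du$. This gives $k_{++}$ and $k_{-+}$.

For \eqref{homog}, replace $(x,y)$ by $(z_qx,z_qy)$. The cusp forms are unchanged, and conjugation by $\iota(z_q)$ multiplies the Haar measure of $U_\pm(\A)$ by $q^{\pm1}$.
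\end{proof}

\begin{lemma}\label{support}
For $\epsilon\in\{0,+,-\}$ we have $k_{\epsilon\pm}(t_1,t_2)\ll\langle t_1\rangle^{O_A(1)}t_2^{\mp A}$.
\end{lemma}

\begin{proof}
Let $x,y\in\fS$, let $u_1$ lie in a fixed compact set, and let $u_2\in U_\pm(\A)$. Suppose that $\gamma$ contributes to $\K^f(u_1\iota(z_{t_1}x),u_2\iota(z_{t_2}y))$. Then $g=\gamma u_2\iota(z_{t_2})$ satisfies $\|g\|\ll(\langle t_1\rangle\|x\|\|y\|)^{O(1)}$.

For the upper sign, the first column of $g$ is $z_{t_2}$ times that of $\gamma$, so $\|g\|\geq t_2^{1/n}$ by \eqref{prod}. For the lower sign, the last column of $g$ is that of $\gamma$, so $\|g\|\geq t_2^{-1}$. Hence $1\ll t_2^{\mp A}(\langle t_1\rangle\|x\|\|y\|)^{O_A(1)}$ on the support of the integrand. Insert this factor and apply \eqref{count}.
\end{proof}

\subsection{The Formula on Slices}
Write $U_-(F)^*=U_-(F)-\{1\}$. The group $\overline G(F)$ is the disjoint union of $U_+(F)\iota(G'(F))$, of $U_-(F)^*\iota(G'(F))$, and of the complement of $P_+\cup P_-$. Let $k_{\mathrm{II}}$ be the contribution of the last set to $k_{00}$. Since
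\[
k_{\hp\hp}=(k_{00}-k_{++})-(k_{\hp+}+k_{+\hp}),
\]
Proposition \ref{const} gives
\begin{equation}\label{slice}
k_{\hp\hp}=k_{\sm}+k_{\du}-k_{\mathrm{I}}+k_{\mathrm{II}},
\end{equation}
where
\begin{gather*}
k_{\sm}=\CO[U_+(F)]-\CO[U_+(\A)],\qquad k_{\du}=\CO[U_-(F)^*],\\
k_{\mathrm{I}}=k_{\hp+}+k_{+\hp}=\CO[U_-(F)^*U_+(\A)]+\CO[U_+(\A)U_-(F)^*].
\end{gather*}
We shall obtain \eqref{rtf} from \eqref{slice} by applying the Mellin transform
\[
\widehat k(\bs)=\int_0^\infty\int_0^\infty k(t_1,t_2)\,t_1^{s_1}t_2^{s_2}\,d^\times t_1\,d^\times t_2 .
\]

The same two steps put each $\widehat{\CO[X]}$ into the form $\CI_e$. First we replace $y$ by $xy$. This turns $t_1^{s_1}t_2^{s_2}$ into $|\det x|^\sigma|\det y|^{s_2}$, and conjugates $u_+(b)$ and $u_-(c)$ into $u_+(x^{-1}b)$ and $u_-(cx)$. Then we write the nonzero rational row vectors as $\eta\delta$ with $\delta\in P_0'(F)\backslash G'(F)$, and combine the sum over $\delta$ with the integral over $x$. We call this \emph{unfolding}.

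\section{Orbital Integrals on the Small Cell and Its Dual}\label{sec3}

We recall the Rankin--Selberg theory for $\GL(n)\times\GL(n)$ (cf.\ \cite[\S4]{JS81}, \cite{JPSS83}, \cite{Jac09}). For smooth vectors $\varphi_j\in\pi_j'$ and a Schwartz--Bruhat function $\Theta$ on $\A^n$, the integral
\[
I(s)=\int_{P_0'(F)\backslash G'(\A)}\Theta(\eta x)\varphi_1(x)\overline{\varphi_2(x)}|\det x|^s\,dx
\]
converges absolutely for $\Re s>1$. The functions $s(s-1)I(s)$ and $I(s)/\Lambda(s,\pi_1'\times\widetilde\pi_2')$ are entire. They depend continuously on $(\Theta,\varphi_1,\varphi_2)$, locally uniformly in $s$.

\begin{prop}\label{small}
Theorem \ref{A}(1) holds, and $\widehat k_{\sm}=J_{\sm}$ and $\widehat k_{\du}=J_{\du}$ in the regions stated there. The functions $\sigma(\sigma+1)J_{\sm}$ and $\sigma(\sigma-1)J_{\du}$ are entire.
\end{prop}

\begin{proof}
The groups $U_\pm\iota(G')$ embed as closed subgroups of $\overline G$. Hence $f(u_+(b)\iota(y))$ and $f(u_-(c)\iota(y))$ are smooth and compactly supported in $(b,y)$ and $(c,y)$. By Poisson summation,
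\[
\sum_{b\in F^n}f(u_+(x^{-1}b)\iota(y))=|\det x|\sum_{\xi\in F^n}\int_{\A^n}f(u_+(b)\iota(y))\psi(\xi xb)\,db .
\]
The term $\xi=0$ gives $\CO[U_+(\A)]$, and the other terms unfold to $J_{\sm}$. The integral $\widehat k_{\du}$ unfolds directly to $J_{\du}$.

For fixed $y$, the integrals over $x$ are of the form $I(1+\sigma)$ and $I(\sigma)$, with $\varphi_1=\phi_1'$ and $\varphi_2=R(y)\phi_2'$. Their data depend continuously on $y$, which ranges over a compact set. All the assertions follow by integrating over $y$.
\end{proof}

\section{Orbital Integrals on the Big Cell}\label{sec4}

\begin{lemma}\label{height}
Let $\Omega\subset\overline G(\A)$ be compact. Let $x,y\in\fS$, $z,z'\in\A^\times$ and $\gamma\in G(F)$, and put $Y=\|x\|\|y\|$.
\begin{enumerate}
\item If $\gamma\notin P_+$ and $\iota(zx)^{-1}u_1\gamma u_2\iota(z'y)\in\Omega$ with $u_1,u_2\in U_+(\A)$, then $|z|^n|z'|$ and $|z||z'|^n$ are $\ll Y^{O(1)}$.
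\item If $\gamma\notin P_+\cup P_-$ and $\iota(zx)^{-1}\gamma\iota(z'y)\in\Omega$, then $|z|^{\pm1}$ and $|z'|^{\pm1}$ are $\ll Y^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=\iota(z)^{-1}u_1\gamma u_2\iota(z')$. Then $\|g^{\pm1}\|\ll Y^{O(1)}$ and $|\det g|=|z'/z|^n$. The lower left block of $g$ is $z'$ times that of $\gamma$, which is nonzero. So \eqref{prod} gives $\|g\|\geq|z|^n|z'|$. In the same way $\|g^{-1}\|\geq|z||z'|^n$. This proves (1).

In (2) we have $u_1=u_2=1$, and the upper right blocks also give $\|g\|\geq|z|^{-1}|z'|^{-n}$ and $\|g^{-1}\|\geq|z|^{-n}|z'|^{-1}$. Thus $|z|^n|z'|$ and $|z||z'|^n$ are bounded above and below by powers of $Y$. Since $n\geq2$, so are $|z|$ and $|z'|$.
\end{proof}

\subsection{The Orbital Integral \texorpdfstring{$\JI$}{J I}}

\begin{prop}\label{bigI}
The integral $\JI$ converges absolutely on each slice, and integrating it by slices gives $\widehat k_{\mathrm{I}}$ wherever the latter converges. The triple integral converges absolutely when $\Re(ns_1-s_2)$ and $\Re(ns_2-s_1)$ are large.
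\end{prop}

\begin{proof}
The first assertion follows by unfolding $k_{\mathrm{I}}$. The extra factor $|\det x|$ comes from the substitution $b\mapsto xb$.

Put $r_1=t_1^nt_2$ and $r_2=t_1t_2^n$. Only elements $\gamma\notin P_+$ occur in $k_{\mathrm{I}}$. So by \eqref{count} and Lemma \ref{height}(1), the integral $k_{\mathrm{I}}$ with absolute values inside is
\[
\ll\langle t_1\rangle^{B_0}(1+r_1)^{-A}(1+r_2)^{-A}.
\]
The second assertion follows, since $t_1^{s_1}t_2^{s_2}=r_1^{(ns_1-s_2)/(n^2-1)}r_2^{(ns_2-s_1)/(n^2-1)}$.
\end{proof}

\begin{remark}\label{counter}
The cone cannot be replaced by a quadrant. Take $F=\mathbb{Q}$, $\omega=1$, a prime $\ell$, and cusp forms with $\phi_j'(1)\neq0$. Take $f=f_\infty\otimes\mathbf{1}_{ZK_0(\ell)}$ with $f_\infty(u_-(\ell\eta))\neq0$.

For a large integer $T$ prime to $\ell$, form the $(n+1)\times n$ matrix with $T$ on the diagonal, $1,\dots,1,\ell$ directly below it, and zeros elsewhere. Two of its maximal minors are $T^n$ and $\ell$. So it can be completed to some $\gamma_T\in\mathrm{SL}(n+1,\mathbb{Z})$, which lies in $K_0(\ell)$ and in $U_-(F)^*P_+(F)$. Let $z=T$ and $z'=T^{-n}$ at the real place. For $u_T\in U_+(\mathbb{R})$, the real matrix $T^n\iota(z)^{-1}\gamma_Tu_T\iota(z')$ and its upper left block both have determinant $1$. We may therefore choose $u_T$ so that its last column is ${}^t(0,\dots,0,1)$. It then tends to $u_-(\ell\eta)$ as $T\to\infty$.

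Hence $|f(\iota(x)^{-1}\gamma_Tu\iota(y))\phi_1'(x)\phi_2'(y)|\gg1$ for
\[
x=zx_0,\qquad y=z'y_0,\qquad u=u_T\iota(z')u_0\iota(z')^{-1},
\]
with $x_0,y_0,u_0$ in fixed neighbourhoods of $1$. This set has measure $\asymp T^{-n^2}$. So the triple integral with absolute values inside is $\gg T^{n(\Re s_1-n\Re s_2-n)}$, if we also take $f_\infty\geq0$ so that its two summands cannot cancel. It therefore diverges whenever $\Re s_1>n\Re s_2+n$.
\end{remark}

\subsection{The Orbital Integral \texorpdfstring{$\JII$}{J II} and Stability}

\begin{prop}\label{bigII}
We have $\widehat k_{\mathrm{II}}=\JII$, and parts (3) and (5) of Theorem \ref{A} hold.
\end{prop}

\begin{proof}
By \eqref{count} and Lemma \ref{height}(2), the integral $k_{\mathrm{II}}$ with absolute values inside is
\begin{equation}\label{IIbound}
\ll\|f\|_\infty\langle t_1\rangle^{-A}\langle t_2\rangle^{-A}.
\end{equation}
So $\JII=\widehat k_{\mathrm{II}}$ converges absolutely everywhere.

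Suppose that $f$ has level $\fN\neq(1)$. Looking at a place dividing $\fN$, we see that both diagonal blocks of a contributing $\gamma$ are invertible. So in $\overline G(F)$ we can write uniquely
\[
\gamma=\begin{pmatrix}I_n&b\\c&1\end{pmatrix}\iota(\delta),\qquad b\neq0,\quad c\neq0,\quad cb\neq1,\quad\delta\in G'(F).
\]
Unfolding reduces to $c=\eta$. With $b={}^t(\boldsymbol\xi,\tau)$, this is \eqref{II}.

The function $g\mapsto g_{n+1,n+1}(g^{-1})_{n+1,n+1}-1$ on $\overline G$ is bi-invariant under $\iota(G')$. On the matrix in \eqref{II} it equals $\tau/(1-\tau)$. It maps $\Omega$ to a compact subset of $\A$, so $\tau/(1-\tau)$ lies in a finite subset of $F$ depending only on $\Omega$. On $K_0(\fN)_v$ the function is divisible by $\fN$. For large $|\fN|$ these two conditions force $\tau=0$.

For the last bound, enlarge $\Omega$ to a product of local compact sets that contain the image of $\mathbf{K}_v$ at each finite place. Let $\nu$ be an idele that generates $\fN$ at the places dividing $\fN$ and equals $1$ elsewhere. Suppose that $g=\iota(zx)^{-1}\gamma\iota(z'y)$ lies in the support of $f$. Conjugation by $\iota(\nu)$ divides the lower left block by $\nu$ and multiplies the upper right block by $\nu$. Hence $\iota(\nu)g\iota(\nu)^{-1}\in\Omega$. Apply Lemma \ref{height}(2) to both $(z,z')$ and $(z/\nu,z'/\nu)$. We get
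\[
|\fN|=|z/\nu|\,|z|^{-1}\ll(\|x\|\|y\|)^{O(1)}.
\]
The decay of the cusp forms now gives an extra factor $|\fN|^{-A}$ in \eqref{IIbound}.
\end{proof}

\section{Spectral Side: Convergence}\label{sec5}

We use two standard results. The first is Langlands' Plancherel formula (cf.\ \cite{Lan76}, \cite[Ch.~VI]{MW95}):
\[
\langle\Phi_1,\Phi_2\rangle=\int\langle\Phi_1,\phi\rangle\langle\phi,\Phi_2\rangle\,d\phi
\]
for continuous $\Phi_j\in L^2([G],\omega)$ with compact support modulo the center.

The second is the parametrix of \cite{DL71} (cf.\ \cite[\S4]{Art78}). Let $\Delta=\sum X_l^2$, where $\{X_l\}$ is an orthonormal basis of $\operatorname{Lie}G(F_\infty)$ for the standard Euclidean structure. For each $m$ there are an integer $r$ and $\beta_1,\beta_2\in C_c^m(G(F_\infty))$ such that $\beta_1*\Delta^r+\beta_2$ is the Dirac mass at $1$. The operator $\Delta$ is a combination of the Casimir operators of $G(F_\infty)$ and $\mathbf{K}_\infty$. So each $\phi\in\mathfrak{B}_\pi$ satisfies $\Delta\phi=\lambda_\phi\phi$ with $\lambda_\phi\in\mathbb{R}$.

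For any two indices $i,j$ put
\[
k_{ij}^\phi(t_1,t_2)=p_i(t_1;R(f)\phi,\phi_1')\,\overline{p_j(t_2;\phi,\phi_2')} .
\]

\begin{prop}\label{key}
Let $A\geq B_0$, and put $e(\pm)=\pm1/2$ and $e(\hpm)=\mp A$. For $i,j\in\{+,-,\hp,\hmi\}$ and all $t_1,t_2>0$,
\[
k_{ij}=\int k_{ij}^\phi\,d\phi,\qquad \int|k_{ij}^\phi(t_1,t_2)|\,d\phi\ll t_1^{e(i)}t_2^{e(j)} .
\]
\end{prop}

\begin{proof}
Let $m$ be given by Lemma \ref{decay} for $A$ and $B_0$, and let $h,h'\in\CH^m$. The Plancherel formula gives
\begin{equation}\label{planch}
\int R(h)\phi(g_1)\overline{R(h')\phi(g_2)}\,d\phi=\int_{[\overline G]}\K^h(g_1,g)\overline{\K^{h'}(g_2,g)}\,dg=\K^{h*h'^*}(g_1,g_2).
\end{equation}
The quotient $[\overline G]$ has finite volume. So by \eqref{count} and Cauchy--Schwarz, both integrals are $\ll(\|g_1\|\|g_2\|)^{B_0}$, even with absolute values inside. We may therefore take periods in $g_1$ and $g_2$ under the integral signs. In particular,
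\begin{equation}\label{norm}
\int|p_i(t;R(h)\phi,\phi')|^2\,d\phi=\int_{[\overline G]}|p_i(t;\K^h(\cdot,g),\phi')|^2\,dg\ll t^{2e(i)} .
\end{equation}
To see the bound for $i=\hpm$, apply Lemma \ref{decay} to $\K^h(\cdot,g)$, which is uniform in $g$ by \eqref{count}. For $i=\pm$, the integral equals $k_{\pm\pm}(t,t)$ for the data $(h*h^*,\phi',\phi')$. By \eqref{homog} this is exactly $t^{\pm1}k_{\pm\pm}(1,1)$.

It remains to factor $f$. Choose an open normal subgroup $\mathbf{K}_1$ of $\mathbf{K}_{\fin}$ under which $f$ is bi-invariant. Let $h_l\in\CH^m$ be the integral against $\omega$, over the center, of $\beta_l\otimes\operatorname{vol}(\mathbf{K}_1)^{-1}\mathbf{1}_{\mathbf{K}_1}$. Put $f_1=f*\Delta^r$ and $f_2=f$. Then $f=f_1*h_1^*+f_2*h_2^*$, and every basis vector $\phi$ satisfies
\[
R(f)\phi(g_1)\overline{\phi(g_2)}=\sum_{l=1}^2R(f_l)\phi(g_1)\overline{R(h_l)\phi(g_2)} .
\]
Indeed, if $\mathbf{K}_1$ fixes $\phi$, then $\phi=\lambda_\phi^rR(h_1)\phi+R(h_2)\phi$ and $R(f_1)\phi=\lambda_\phi^rR(f)\phi$. Otherwise both sides vanish, since $\phi$ is $\mathbf{K}$-isotypic. The first assertion now follows from \eqref{planch}. The second follows from \eqref{norm} and Cauchy--Schwarz.
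\end{proof}

\begin{cor}\label{specside}
The integral \eqref{spec} converges absolutely for $\Re s_1,\Re s_2>1/2$, where it equals $\widehat k_{\hp\hp}$. It also converges absolutely on $\CR^*$, where it equals $\widehat k_{\heartsuit\heartsuit}$. Both Mellin integrals converge absolutely, and are holomorphic, in these regions.
\end{cor}

\begin{proof}
For $t\leq1$ write $p_{\hp}=p_{\hmi}+p_--p_+$ and $p_\heartsuit=p_{\hmi}-p_+$. For $t\geq1$ write $p_\heartsuit=p_{\hp}-p_-$. Proposition \ref{key} then gives
\[
\int|k_{ii}^\phi(t_1,t_2)|\,d\phi\ll\rho_i(t_1)\rho_i(t_2),\qquad
\rho_{\hp}(t)=\min(t^{-1/2},t^{-A}),\quad\rho_\heartsuit(t)=\langle t\rangle^{-1/2}.
\]
By Fubini's theorem, $\widehat k_{ii}=\int\widehat{k_{ii}^\phi}\,d\phi$ in the stated region, with absolute and locally uniform convergence. In particular, for almost every $\phi$ the integral $\widehat{k_{ii}^\phi}$ converges absolutely throughout that region. By Lemma \ref{unfold} it is then the integrand of \eqref{spec}.
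\end{proof}

\section{Meromorphic Continuation of the Relative Trace Formula}\label{sec6}

\subsection{Removing the Homogeneous Terms}
For $q\in\{2,3\}$ put $(T_qk)(t_1,t_2)=k(qt_1,qt_2)$, and define
\[
L_q=\prod_{e=-1}^1(T_q-q^e),\qquad m_q(\sigma)=\prod_{e=-1}^1(q^{-\sigma}-q^e).
\]
Call $k$ \emph{regularizable} on a convex open set $D\subset\mathbb{C}^2$ if $\widehat{L_2k}$ and $\widehat{L_3k}$ converge absolutely on $D$. In that case put
\[
\CM k=\widehat{L_2k}/m_2(\sigma)=\widehat{L_3k}/m_3(\sigma).
\]
The two expressions agree because $\widehat{T_qk}=q^{-\sigma}\widehat k$ and $L_2L_3=L_3L_2$.

The map $\CM$ is linear, and $\CM k=\widehat k$ on any open subset of $D$ where $\widehat k$ converges absolutely. The zeros of $m_2$ and $m_3$ are simple, and their only common zeros are $0$ and $\pm1$. Therefore $\CM k$ is meromorphic on $D$, with at most simple poles along $\sigma\in\{-1,0,1\}$.

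Put $D_0=\mathbb{C}$ and $D_\pm=\{s:\ \pm\Re s>-1/2\}$.

\begin{prop}\label{cont}
\begin{enumerate}
\item For $\epsilon,\epsilon'\in\{0,+,-\}$, the function $k_{\epsilon\epsilon'}$ is regularizable on $D_\epsilon\times D_{\epsilon'}$. If $\epsilon\epsilon'\neq0$, then $\CM k_{\epsilon\epsilon'}=0$.
\item The integral $\widehat k_{\hp\pm}$ converges absolutely for $s_2\in D_\pm$ and $\Re\sigma>(1\mp1)/2$. The same holds for $\widehat k_{\pm\hp}$, with $s_1$ in place of $s_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $w_\pm(t)=\min(t^{\pm1/2},t^{\mp A})$, and let $\epsilon,\epsilon'\in\{+,-\}$. We first show that
\begin{align}
k_{\widehat\epsilon\pm}(t_1,t_2)&\ll\langle t_1\rangle^{-A}w_\pm(t_2)\qquad\text{for }t_1^\epsilon\gg1,\label{b1}\\
k_{\epsilon\pm}(t_1,t_2)&\ll t_1^{(\epsilon\pm1)/2}w_\pm(t_2/t_1).\label{b2}
\end{align}
Proposition \ref{key} bounds the left side of \eqref{b1} by $\langle t_1\rangle^{-A'}t_2^{\pm1/2}$, for any large $A'$. This suffices when $t_2^{\pm1}\leq1$. Lemma \ref{support} bounds it by $\langle t_1\rangle^{C}t_2^{\mp(2A+1)}$, for some $C=C(A)$. When $t_2^{\pm1}\geq1$, take the geometric mean of these two bounds with $A'=2A+C$. The same two results give \eqref{b2} for $t_1=1$, and \eqref{homog} extends it to all $t_1$. The analogous bounds hold with the two variables exchanged.

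By \eqref{homog} we have $L_qk_{\epsilon\epsilon'}=0$. Hence $L_qk_{0\pm}=L_qk_{\widehat\epsilon\pm}$ for either $\epsilon$. Choosing $\epsilon$ with $t_1^\epsilon\geq1$, we deduce from \eqref{b1} that
\[
L_qk_{0\pm}\ll\langle t_1\rangle^{-A}w_\pm(t_2),\qquad\text{and similarly}\qquad L_qk_{\pm0}\ll w_\pm(t_1)\langle t_2\rangle^{-A}.
\]
On the quadrant $t_1^\epsilon,t_2^{\epsilon'}\geq1$, these bounds and Proposition \ref{key} give
\[
L_qk_{00}=L_qk_{\widehat\epsilon\,\widehat{\epsilon'}}+L_qk_{0\epsilon'}+L_qk_{\epsilon0}\ll\langle t_1\rangle^{-A}\langle t_2\rangle^{-A}.
\]
Since $A$ is arbitrary, this proves (1).

For (2), the range $t_1\geq1$ is covered by \eqref{b1}. For $t_1\leq1$, write $k_{\hp\pm}=k_{\hmi\pm}+k_{-\pm}-k_{+\pm}$. Apply \eqref{b1} to the first term. Apply \eqref{b2} to the other two, and integrate in the variables $t_1$ and $t_2/t_1$.
\end{proof}

\subsection{The Relative Trace Formula in \texorpdfstring{$\CR$}{R}}

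\begin{proof}[Proof of Theorem \ref{A}]
Parts (1), (3) and (5) are Propositions \ref{small} and \ref{bigII}. By Proposition \ref{cont}, the function $k_{\mathrm{I}}=k_{\hp+}+k_{+\hp}$ is regularizable on $\CR=D_+\times D_+$, and $\widehat k_{\mathrm{I}}$ converges absolutely on the part of $\CR$ where $\Re\sigma>0$. Together with Proposition \ref{bigI}, this proves (2); the continuation of $\JI$ is $\CM k_{\mathrm{I}}$.

For $\Re s_1,\Re s_2>1/2$, every term of \eqref{slice} now has an absolutely convergent Mellin transform. By Corollary \ref{specside}, the resulting identity is \eqref{rtf}. Each term on its right side is meromorphic on $\CR$, with at most simple poles along $\sigma=0$ and $\sigma=1$. Hence the left side has the same continuation, with the same residues. This proves (4).
\end{proof}

\subsection{The Relative Trace Formula in \texorpdfstring{$\CR^*$}{R*}}

\begin{proof}[Proof of Theorem \ref{B}]
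By Corollary \ref{specside}, $J_{\Spec}^\heartsuit=\widehat k_{\heartsuit\heartsuit}$ converges absolutely and is holomorphic on $\CR^*$. By Proposition \ref{cont}, $k_{\hp\hp}$ is regularizable on $\CR$, and $\CM k_{\hp\hp}=J_{\Geo}$ there by Theorem \ref{A}. Apply $\CM$ on $\CR^*$ to the identity
\[
k_{\heartsuit\heartsuit}=k_{\hp\hp}-k_{-\hp}-k_{\hp-}+k_{--}.
\]
This gives $J_{\Spec}^\heartsuit=J_{\Geo}-\CM k_{-\hp}-\CM k_{\hp-}$. By Proposition \ref{cont}, it only remains to show that $\widehat k_{-\hp}$ and $\widehat k_{\hp-}$ are the integrals $\CG_1$ and $\CG_2$, taken by slices.

Proposition \ref{const} gives
\begin{align*}
k_{-\hp}&=\CO[U_-(\A)U_+(F)]-\CO[U_-(\A)U_+(\A)],\\
k_{\hp-}&=\CO[U_+(F)U_-(\A)]-\CO[U_+(\A)U_-(\A)].
\end{align*}
When $|\det y|$ is fixed, $f(u_-(c)u_+(b)\iota(y))$ has compact support in $(b,c,y)$. Indeed, the inverse of its argument has last row $(-c,1)$ and bounded height. So $\prod_v\max(1,|c_1|_v,\dots,|c_n|_v)$ is bounded, which confines $c$, and then $(b,y)$, to a compact set. The same holds for $f(u_+(b)u_-(c)\iota(y))$, whose argument has last column ${}^t(b,1)$.

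We may thus apply Poisson summation to the sum over $U_+(F)$, as in Proposition \ref{small}. In each line the zero frequency cancels the second term. The other frequencies unfold to $\CG_1$ and $\CG_2$.
\end{proof}

\end{document}
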